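\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newcommand{\Ex}{\mathbb{E}}

\title{A Short Proof of Position Monotonicity\\ for Auctions with Markovian Users}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the Markovian model of sponsored search, a user reads a list of ads from
the top, and each ad may cause her to stop. The most efficient list is not
obtained by taking the top ads under some score, so it is not obvious that
bidding more moves an advertiser up the page. The main theorem of Aggarwal,
Feldman, Muthukrishnan and P\'al (2008) says that both position and click
probability are monotone in the bid.

We give a short, self-contained proof. Writing efficiency as an expected
maximum, we obtain an exchange inequality by conditioning on a single event,
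and we apply this inequality once. The dominance theorem and the inductive
subset theorem behind the original proof are not needed.
\end{abstract}

\section{Introduction}

A search engine fills the ad positions on a results page by auction.
Advertisers expect that a larger bid will cost them neither clicks nor
height on the page. When ads are ranked by bid times click-through rate,
the claim about height is immediate. It is much less clear when each ad
affects the chance that later ads are read, since a change in one bid can
then change which \emph{other} ads are worth showing.

Aggarwal, Feldman, Muthukrishnan and P\'al~\cite[Theorem~4]{AFMP} proved
that the most efficient assignment meets both expectations when the user is
Markovian. The statement about clicks follows from linearity. The statement
about position is the hard one: we must rule out that an advertiser gains
clicks by being placed under a \emph{longer} list of ads that lose fewer
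readers.

\paragraph{The Original Argument}
The proof in~\cite{AFMP} builds on three structural theorems. The first
sorts the chosen ads, the second says when one bidder dominates another, and
the third, proved by induction from the second, says that optimal sets for
different numbers of positions are nested. The proof then passes to a bid at
which two solutions tie, uses nesting to modify one of them, and compares
nine assignments with the help of two further claims.

\paragraph{A Single Exchange}
Of the three structural theorems we keep only the first. Suppose an
advertiser raises her bid and falls by $d$ positions. Then $d$ slots have
been moved from below her to above her, and we look at the first $d$ new ads
above her. Our exchange inequality says that these ads add at least as much
value to the old list above her as they do to the new one. They add even
more at the old, lower bid, where losing a reader before her ad costs less.
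So the slots should have been moved already.

\subsection{Related Work}
The model was introduced for auctions in~\cite{AFMP} and, as the cascade
model, by Kempe and Mahdian~\cite{KM}. The only earlier proof of position
monotonicity that we know is the one in~\cite{AFMP}; the result is restated
in the survey~\cite{FM}. From~\cite{AFMP} we take the adjusted ecpm, the
sorting rule, and the plan of reaching a contradiction through a chain of
marginal values. Their Claim~2 compares marginal values of the first new ad,
and is a forerunner of our Theorem~\ref{thm:exchange}.

Maximizing the expected maximum of independent two-point variables is the
simultaneous search problem of Chade and Smith~\cite{CS}, who showed that a
greedy algorithm solves it; see also Kleinberg and Raghu~\cite{KR}. Kapur
and Hong~\cite[Theorem~3]{KH} prove by induction that the optimal sets are
nested. In one case of their induction they condition on the success of the
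top element of the larger set. Our exchange inequality extends that step to
the top $d$ elements of a set difference, and this extension lets us bypass
nesting altogether. The argument for click probability is the standard one
from mechanism design~\cite{M}. No result from these papers is assumed below.

\subsection{Outline}
Section~\ref{sec:model} recalls the model. Section~\ref{sec:props} proves
the expected-maximum formula, the exchange inequality and the main theorem,
and then treats the boundary values of the parameters.
Section~\ref{sec:conclusions} notes a by-product.

\section{The Markovian Model}
\label{sec:model}

There are $n$ ads and $k$ positions. Ad $i$ has a bid $b_i\ge0$, a
click-through rate $p_i\in[0,1]$ and a continuation probability
$q_i\in[0,1]$. An \emph{assignment} is a list of at most $k$ distinct ads.
The user starts at the top of the list. On reaching ad $i$ she clicks it
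with probability $p_i$, and she moves on to the next ad with probability
$q_i$. We regard an unassigned ad as being in position $k+1$.

Put $e_i=p_ib_i$ (the \emph{ecpm}) and $q(X)=\prod_{i\in X}q_i$. The
\emph{efficiency} of a list is
\[
e(i_1,\dots,i_m)=\sum_{j=1}^m q_{i_1}\cdots q_{i_{j-1}}\,e_{i_j},
\]
and an assignment is \emph{optimal} if it maximizes efficiency. Appending
an ad never lowers efficiency, so an assignment that is best among those
filling all $k$ positions is also optimal in our sense.

Writing $(X,x,Y)$ for the list $X$ followed by the ad $x$ and the list $Y$,
we have
\begin{equation}
\label{eq:split}
e(X,x,Y)=e(X)+q(X)\bigl(p_xb_x+q_x\,e(Y)\bigr).
\end{equation}
Thus the efficiency of a fixed list is an affine function of $b_x$. Its
slope is the probability that $x$ is clicked, which is $p_xq(X)$ here and is
$0$ for a list without $x$.

\section{Monotonicity of Optimal Assignments}
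\label{sec:props}

Until Section~\ref{sec:boundary} we assume that every $q_i<1$, so that the
\emph{adjusted ecpm} (a-ecpm) $a_i=e_i/(1-q_i)$ is defined. A list is
\emph{sorted} if its a-ecpms are non-increasing. A set of ads written inside
a list stands for its elements in sorted order.

\subsection{Efficiency as an Expected Maximum}

Let the user toss all her coins in advance: independently for each $i$, ad
$i$ is a \emph{stopper} with probability $1-q_i$. Let $M(X)$ be the largest
a-ecpm of a stopper in $X$, or $0$ if there is none, and put
$v(X)=\Ex\,M(X)$. The value $v(X)$ ignores the order of $X$, and adding ads
to $X$ cannot lower it.

\begin{theorem}
\label{thm:max}
Every list $L$ has $e(L)\le v(L)$, with equality if $L$ is sorted. The
inequality is strict if an ad that is reached with positive probability
precedes an ad of larger a-ecpm.
\end{theorem}

\begin{proof}
An ad $i$ preceded by the ads $X$ contributes $q(X)(1-q_i)\,a_i$ to $e(L)$,
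and $q(X)(1-q_i)$ is the probability that $i$ is the first stopper in $L$.
So $e(L)$ is the expected a-ecpm of the first stopper, taken as $0$ if there
is none. This a-ecpm is at most $M(L)$, and equals $M(L)$ if $L$ is sorted.
If a later ad $j$ has $a_j>a_i$, it is less than $M(L)$ with probability at
least $q(X)(1-q_i)(1-q_j)$.
\end{proof}

In particular, an optimal assignment has $e=v$, remains optimal when sorted,
and maximizes $v$ among sets of at most $k$ ads.

\subsection{An Exchange Inequality}

The next theorem compares what the same ads add to two different sets.

\begin{theorem}
\label{thm:exchange}
Let $T$ be the set of ads in an optimal assignment, and let $U$ be any set
of ads. Let $D$ consist of the first $d$ ads of $T\setminus U$ in sorted
order. If $|U|+d\le k$ and $q(D)>0$, then
\[
v(U\cup D)-v(U)\;\ge\;v(T)-v(T\setminus D).
\]
\end{theorem}

\begin{proof}
If $D$ contains a stopper $i$, then $M(U\cup D)\ge M(T)$, because $U\cup D$
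contains $i$ and every ad of $T$ with a larger a-ecpm. If $D$ contains no
stopper, then $M(U\cup D)-M(T)=M(U)-M(T\setminus D)$. The latter event has
probability $q(D)$ and is independent of the coins outside $D$. Hence
\begin{equation}
\label{eq:condition}
v(U\cup D)-v(T)\;\ge\;q(D)\bigl(v(U)-v(T\setminus D)\bigr).
\end{equation}
The left side is at most $0$ since $T$ is optimal. So
$v(U)-v(T\setminus D)\le0$, and~\eqref{eq:condition} stays true when the
factor $q(D)\in(0,1]$ is removed.
\end{proof}

\subsection{Position and Click Probability}

We can now prove the main theorem. Fix a bidder $x$ and all the other bids,
and let $c(L)$ be the probability that $x$ is clicked under the assignment
$L$.

\begin{theorem}
\label{thm:main}
Let $S$ and $T$ be any optimal assignments when $x$ bids $b$ and $b'>b$,
respectively. Then $c(T)\ge c(S)$. If $c(S)>0$, then $x$ is placed at least
as high in $T$ as in $S$.
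\end{theorem}

When $p_x$ and all the $q_i$ are positive, $c(S)=0$ just means that $x$ is
unassigned in $S$. Position is then monotone however ties are broken.

\begin{proof}
Write $e$ and $e'$ for efficiency at the bids $b$ and $b'$. Adding
$e(S)\ge e(T)$ to $e'(T)\ge e'(S)$ gives $(b'-b)(c(T)-c(S))\ge0$, which is
the first statement.

Now let $c(S)>0$. Then $p_x>0$, so $a_x$ rises from some $\alpha$ to some
$\alpha'>\alpha$. Cut $[b,b']$ at the finitely many interior bids where
$a_x$ equals another a-ecpm, and choose an optimal assignment at each cut.
All of these have $c>0$ by the first statement, so it suffices to treat one
piece. We may therefore assume that each ad $i\ne x$ is either \emph{high}
($a_i\ge\alpha'$) or \emph{low} ($a_i\le\alpha$).

Let $F$ and $G$ be the high and low ads of $S$, and let $A$ and $E$ be the
high and low ads of $T$. The user reaches $x$ with positive probability in
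both assignments. By Theorem~\ref{thm:max}, all of $F$ is then above $x$ in
$S$, and all of $E$ is below $x$ in $T$. So $q(F)>0$, and it suffices to
show that $|A|\le|F|$.

A list of the form (set of high ads, $x$, set of low ads) is sorted at both
bids, so its efficiency at either bid is given by $v$ at that bid. Every
list below has this form. In particular $(F,x,G)$ is optimal at $b$ and
$(A,x,E)$ is optimal at $b'$, and the first statement applied to these two
gives $q(A)\ge q(F)$.

Suppose that $d=|A|-|F|>0$. Let $D$ be the first $d$ ads of $A\setminus F$
in sorted order, and let $B=A\setminus D$. Then
\[
q(B)\ge q(A)\ge q(F)>0\qquad\text{and}\qquad 0<q(D)<1.
\]
The lists $(F\cup D,x,E)$ and $(B,x,G)$ have the lengths of $T$ and $S$, so
both are assignments. Put $\Delta=q_x\,(e(G)-e(E))$, which does not depend
on the bid of $x$. Then
\begin{align*}
q(F)\,\Delta
 &=   e(F,x,G)-e(F,x,E)         &&\text{(by~\eqref{eq:split})}\\
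 &\ge e(F\cup D,x,E)-e(F,x,E)   &&\text{(optimality at $b$)}\\
 &>   e'(F\cup D,x,E)-e'(F,x,E) &&\text{(the slope is $p_xq(F)(q(D)-1)<0$)}\\
 &\ge e'(A,x,E)-e'(B,x,E)       &&\text{(Theorem~\ref{thm:exchange} at $b'$)}\\
 &\ge e'(B,x,G)-e'(B,x,E)       &&\text{(optimality at $b'$)}\\
 &=   q(B)\,\Delta              &&\text{(by~\eqref{eq:split}).}
\end{align*}
Here Theorem~\ref{thm:exchange} is applied with $U=F\cup\{x\}\cup E$, for
which $T\setminus U=A\setminus F$. The second line equals
$v(U\cup D)-v(U)\ge0$ at the bid $b$, so $\Delta\ge0$. But then
$q(F)\Delta\le q(B)\Delta$, a contradiction.
\end{proof}

\subsection{Boundary Values}
\label{sec:boundary}

It remains to consider $p_x=0$ and $q_i\in\{0,1\}$. Here position
monotonicity has to refer to a tie-breaking rule.

\begin{example}
Take three positions and three ads $x,y,z$, with $q_y=0$ and $a_y>a_z$. As
long as $a_x<a_y$, both $(y,x,z)$ and $(y,z,x)$ are optimal. Alternatively,
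take two positions, with $(e_y,q_y)=(1,1)$, $(e_z,q_z)=(2,0)$ and $q_x=1/2$.
Whenever $e_x\ge2$, both $(y,x)$ and $(x,z)$ are optimal. In either case, a
mechanism that is free to break ties can move $x$ down as her bid rises.
\end{example}

A perturbation gives one rule that works for all bidders at once.

\begin{theorem}
For arbitrary $p_i,q_i\in[0,1]$, ties among optimal assignments can be
broken so that raising a bid never lowers that bidder's click probability or
moves her down.
\end{theorem}

\begin{proof}
The argument for click probability made no assumption on the parameters. For
position, replace every $q_i$ by $\varepsilon+(1-2\varepsilon)q_i$, which
lies in $(0,1)$ for $0<\varepsilon<1/2$. At given bids the efficiencies are
finitely many polynomials in $\varepsilon$, so some assignment is optimal
for all small $\varepsilon>0$. Select the lexicographically first such
assignment; by continuity it is optimal at $\varepsilon=0$. If $p_x=0$, the
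selection does not depend on $b_x$. If $p_x>0$, the selections at two bids
of $x$ are optimal for a common $\varepsilon>0$, and
Theorem~\ref{thm:main} applies.
\end{proof}

\section{Concluding Remarks}
\label{sec:conclusions}

Our proof did not use the subset theorem~\cite[Theorem~3]{AFMP}, but the
near-linear time algorithm of that paper does. It too follows
from~\eqref{eq:condition}, whose derivation used neither optimality nor
$q(D)>0$. Within any pool of ads, let $U$ be a best set of size $j-1$, let
$T$ be a best set of size $j$, and take $d=1$. The right side
of~\eqref{eq:condition} is then nonnegative, so $U\cup D$ is a best set of
size $j$ containing $U$. One inequality therefore accounts both for the
monotonicity of the auction and for the correctness of building its
assignment greedily.

\begin{thebibliography}{9}

\bibitem{AFMP}
G.~Aggarwal, J.~Feldman, S.~Muthukrishnan and M.~P\'al.
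Sponsored search auctions with Markovian users.
In \emph{Workshop on Internet and Network Economics (WINE)}, 2008.
Theorem and claim numbers refer to arXiv:0805.0766.

\bibitem{CS}
H.~Chade and L.~Smith.
Simultaneous search.
\emph{Econometrica}, 74(5):1293--1307, 2006.

\bibitem{FM}
J.~Feldman and S.~Muthukrishnan.
Algorithmic methods for sponsored search advertising.
arXiv:0805.1759, 2008.

\bibitem{KH}
M.~Kapur and S.-P.~Hong.
The college application problem.
arXiv:2205.01869, 2022.

\bibitem{KM}
D.~Kempe and M.~Mahdian.
A cascade model for externalities in sponsored search.
In \emph{Workshop on Internet and Network Economics (WINE)}, 2008.

\bibitem{KR}
J.~Kleinberg and M.~Raghu.
Team performance with test scores.
arXiv:1506.00147, 2015.

\bibitem{M}
R.~B.~Myerson.
Optimal auction design.
\emph{Mathematics of Operations Research}, 6(1):58--73, 1981.

\end{thebibliography}

\end{document}
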